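\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Paint}{\mathscr{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\dn}{{\downarrow}}
\renewcommand{\rho}{\varrho}

\title{Trees within trees without branching assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
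Duchamps \cite{Duc} described the strongly exchangeable Markov processes on pairs of nested partitions that are decreasing and have two branching properties. We remove these three assumptions, and we allow any finite family of partitions, nested according to any partial order. The jump measure of such a process is, in a unique way, a sum of binary mergers and of paintbox events, subject to an explicit integrability condition which is necessary and sufficient. Particular cases are nested fragmentations of any depth, nested $\Xi$-coalescents, and all exchangeable, sampling consistent Markov processes on the partitions of $\N$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Gene lineages evolve inside species lineages, and the two genealogies need not agree \cite{Mad}. At a given time, a sample is therefore described by two partitions, the partition into genes being finer than the partition into species. More partitions are needed if species are divided into populations, or if several loci are followed. In the latter case the gene partitions all refine the species partition, but not one another.

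It is natural to ask for all the Markovian dynamics of such partitions that are invariant under relabeling and subsampling of individuals, a property called \emph{strong exchangeability}. For one partition, the classical families are coalescents \cite{Kin,MS,Sch}, homogeneous fragmentations \cite{Ber} and their superpositions \cite{JBer}. Without monotonicity, the answer is known when the number of blocks or types is bounded \cite{Cra,GKNP}. Crane and Towsner \cite{CT} give a Poissonian construction on very general combinatorial spaces. Their explicit decomposition of the jump measure, however, requires an amalgamation property which fails for partitions because of transitivity.

For two nested partitions, Blancas, Duchamps, Lambert and Siri-J\'egousse \cite{BDLS} treat coalescents with one merger at a time in each partition, and suggest extending their work to simultaneous mergers. Duchamps \cite{Duc} treats fragmentations in which each jump affects only one species and splits at most one gene block. He calls these conditions the outer and inner branching properties, and obtains a description by three erosion coefficients and two dislocation measures.

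Our main result, Theorem~\ref{thm:main}, assumes neither monotonicity nor any branching property, and applies to partitions indexed by an arbitrary finite ordered set $I$. It states that strongly exchangeable Markov processes are in one-to-one correspondence with the following data:
\begin{itemize}
\item for each partition, a \emph{Kingman coefficient}, the rate at which two of its blocks merge when they lie together in all the partitions it is required to refine;
\item for each type of \emph{cell}, a \emph{paintbox measure} satisfying the integrability condition \eqref{eq:int}. A cell is the whole population, an intersection of blocks, or a single individual. The measure gives the rate at which the content of a cell is redistributed, splits and mergers being allowed in the same event.
\end{itemize}
For a chain of $d$ partitions there are $d$ coefficients and $d+2$ measures. To our knowledge the result is new even for $d=1$. Two paintboxes are identified when they produce the same distribution. We make this identification explicit for chains (Proposition~\ref{prop:towers}), but not for other orders.

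As in \cite{Duc}, we begin by encoding the process in a single invariant measure, which is in general infinite. We then cut it into finite pieces, each invariant under a stabilizer. An abstract decomposition of this kind holds for a large class of groups, by a theorem of Tsankov \cite{Tsa} proved with unitary representations. We need to identify the stabilizers, and we give a direct argument, partly modeled on Bertoin's proof of \cite[Theorem 3.1]{Ber}. The finite pieces are analyzed by attaching random labels to blocks, as in Aldous's proof of Kingman's theorem \cite{Ald}. De Finetti's theorem is there replaced by the representation of Jung, Lee, Staton and Yang \cite{JLSY}, which extends that of Austin and Panchenko \cite{AP}.

Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:inv} contains the reduction to an invariant measure. In Section~\ref{sec:main} we construct the elementary jumps, then state and prove the main theorem. Section~\ref{sec:chains} describes the paintboxes of a chain, and Section~\ref{sec:appl} specializes the result to fragmentations and coalescents.

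\section{Definitions, notation}\label{sec:defs}

Let $[n]:=\{1,\dots,n\}$ and $[0]:=\varnothing$. An \textbf{ideal} of an ordered set is a subset $V$, possibly empty, such that $a\le b\in V$ implies $a\in V$. We write $\dn b:=\{a: a\le b\}$.

Fix a finite non-empty ordered set $I$, whose elements are called \textbf{levels}. A \textbf{nested partition} of a countable set $E$ is a family $\pi=(\pi_b)_{b\in I}$ of partitions of $E$ such that $\pi_b$ is finer than $\pi_a$ whenever $a\le b$. The pairs $(\zeta,\xi)$ of \cite{Duc} are the pairs $(\pi_2,\pi_1)$ for $I=[2]$. Several gene trees within a species tree correspond to an order with a least element, all other elements being incomparable.

Let $\Part_E$ be the set of nested partitions of $E$. We write $x\sim_b y$ if $x$ and $y$ are in the same block of $\pi_b$, and $\pi\preceq\pi'$ if each $\pi_b$ is finer than $\pi'_b$. For an injection $\sigma:E'\to E$, the element $\pi^\sigma\in\Part_{E'}$ is obtained by taking preimages of blocks. Restriction to $F\subset E$ is denoted by $\pi_{|F}$. A \textbf{cylinder} based on a finite set $F$ is an event depending only on $\pi_{|F}$. Cylinders are open and closed and generate a compact metrizable topology. In particular, a finite, nonnegative, additive function of cylinders extends uniquely to a Borel measure.

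\begin{definition}
A \textbf{strongly exchangeable process} is a time-homogeneous Markov process $\Pi=(\Pi(t),t\ge0)$ on $\Part_\N$, with c\`adl\`ag paths and with law $\P_\pi$ when started from $\pi$, such that for all $\pi\in\Part_\N$ and all injections $\sigma:\N\to\N$, the law of $\Pi^\sigma$ under $\P_\pi$ is $\P_{\pi^\sigma}$.
\end{definition}

We refer to \cite{Duc,CT} for the relation with sampling consistency and the Feller property. Apart from textbook facts, the only outside result that we use is the following.

\begin{theorem}[Jung, Lee, Staton, Yang \cite{JLSY}]\label{thm:dag}
Let $H$ be a finite ordered set and $(Z_x)_{x\in\N^H}$ an array of random variables in a standard Borel space. Suppose that its law is invariant under every bijection $\tau$ of $\N^H$ such that
\[ x_{|V}=y_{|V}\iff(\tau x)_{|V}=(\tau y)_{|V}\qquad\text{for all $x,y$ and all ideals $V$ of $H$.} \]
Then there is a measurable map $\Phi$ such that $(Z_x)_x$ has the law of $\big(\Phi((X_{x_{|V}})_V)\big)_x$, where $V$ runs over the ideals of $H$ and the variables $X_z$, $z\in\bigcup_V\N^V$, are independent and uniform on $[0,1]$.
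\end{theorem}

\section{Strong exchangeability and invariant measures}\label{sec:inv}

\subsection{The reference partition and its automorphisms}

Add to $I$ a largest element $\top$, which stands for the level of individuals, and set
\[ J:=I\cup\{\top\},\qquad L:=\N^J. \]
From now on, ideals are ideals of $J$. Thus an ideal is either $J$ or a subset of $I$. For $x,y\in L$, let $x\wedge y$ be the largest ideal on which $x$ and $y$ agree. The \textbf{reference partition} $\rr\in\Part_L$ is given by
\[ x\sim_b y\iff b\in x\wedge y. \]
For finite $F\subset L$, let $D_F:=\{\pi\in\Part_L:\pi_{|F}\ne\rr_{|F}\}$. A pair $e=\{x,y\}$ is \textbf{modified} by $\pi$ if $\pi\in D_e$.

A \textbf{cell of type} $V$, for an ideal $V$, is a set $[x]_V:=\{y\in L:V\subset x\wedge y\}$. A \textbf{class of level} $b\in J$ is a cell $[x]_b:=[x]_{\dn b}$. So the classes are the blocks of $\rr$ and the singletons. A set $S$ of classes is \textbf{closed} if it is finite and every class containing a member of $S$ is in $S$. Two examples are the set $\B(F)$ of classes that meet a finite set $F$, and the set $S_Q$ of classes that contain a cell $Q$.

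Let $G$ be the group of bijections $g$ of $L$ such that $\rr^g=\rr$, that is, $gx\wedge gy=x\wedge y$ for all $x,y$. It permutes the cells of each type. For closed $S$, let $G_S$ be the subgroup mapping each member of $S$ onto itself, and write $G_Q:=G_{S_Q}$.

\begin{lemma}\label{lem:aut}
Let $S$ be closed.
\begin{enumerate}[(i)]
\item Let $F\subset L$ be finite, and let $\sigma:F\to L$ satisfy $\sigma x\wedge\sigma y=x\wedge y$ for all $x,y\in F$. If $x$ and $\sigma x$ always belong to the same members of $S$, then $\sigma$ extends to an element of $G_S$.
\item There is $g\in G_S$ such that, for each class $B\notin S$, the classes $g^nB$, $n\in\mathbb Z$, are distinct. We say that such a $g$ \textbf{disperses outside} $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_{<a}$ for the restriction of $x$ to $\{a':a'<a\}$. Given permutations $g_{a,z}$ of $\N$, indexed by $a\in J$ and by the possible values $z$ of $x_{<a}$, set $(gx)_a:=g_{a,x_{<a}}(x_a)$. By induction on the ideal $V$, $(gx)_{|V}$ is a bijective function of $x_{|V}$, so $g\in G$. Call $i\in\N$ \emph{pinned} for $(a,z)$ if the class of level $a$ with coordinates $(z,i)$ is in $S$. If each $g_{a,z}$ fixes its pinned integers, then $g\in G_S$, because $S$ is closed.

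(i) Fix $(a,z)$, and let $x$ range over the points of $F$ with $x_{<a}=z$. Since $\sigma$ preserves $\wedge$, the assignment $x_a\mapsto(\sigma x)_a$ is well defined and injective. If some $i$ is pinned, the classes $[x]_{a'}$, $a'<a$, are in $S$. Hence $(\sigma x)_{<a}=z$, and $(\sigma x)_a=i$ if and only if $x_a=i$. The assignment thus extends to a permutation $g_{a,z}$ fixing the pinned integers.

(ii) Let each $g_{a,z}$ fix its pinned integers and act on the others as a single infinite cycle. If $[x]_b\notin S$, take $a\le b$ minimal such that $[x]_a\notin S$. Then $(g^nx)_{<a}=x_{<a}$ for all $n$, and the integers $(g^nx)_a$ are distinct.
\end{proof}

\subsection{Characteristic measure, Poissonian construction}

A \textbf{characteristic measure} is a $G$-invariant measure $\mu$ on $\Part_L$ such that
\begin{equation}\label{eq:char}
\mu(\{\rr\})=0\qquad\text{and}\qquad\mu(D_e)<\infty\ \text{ for every pair }e.
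\end{equation}
Then $\mu(D_F)<\infty$ for every finite $F$. The next result adapts \cite[Sections 3 and 4]{Duc} to our setting.

\begin{prop}\label{prop:char}
Laws of strongly exchangeable processes and characteristic measures are in bijection, in the following way. For each $n$, the process $\Pi_{|[n]}$ is a Markov chain which jumps from $\alpha$ to $\beta\neq\alpha$ at rate
\begin{equation}\label{eq:rates}
q_n(\alpha,\beta)=\mu(\pi^\sigma=\beta),
\end{equation}
where $\sigma:[n]\to L$ is any injection such that $\rr^\sigma=\alpha$.
\end{prop}

\begin{proof}
For $\alpha$ in $\Part_{[n]}$ or $\Part_\N$, define an injection $\iota_\alpha$ into $L$ by
\[ \iota_\alpha(i)_\top:=i,\qquad\iota_\alpha(i)_b:=\min\{j:j\sim_b i\text{ in }\alpha\}\quad(b\in I). \]
Then $\rr^{\iota_\alpha}=\alpha$. The restriction of $\iota_\alpha$ to $[m]$ depends only on $\alpha_{|[m]}$ and has values in $F_m:=[m]^J$.

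Let $\Pi$ be strongly exchangeable. Identify $L$ with $\N$ by a bijection, and let $\Omega$ be the resulting process on $\Part_L$ started from $\rr$. As $\Omega^{\iota_\pi}$ has law $\P_\pi$, the law of $\Pi_{|[n]}$ under $\P_\pi$ depends only on $\pi_{|[n]}$. So $\Pi_{|[n]}$ is a finite Markov chain with c\`adl\`ag paths. For any injection $\sigma:[n]\to L$, the process $\Omega^\sigma$ is this chain started from $\rr^\sigma$. Hence, for each cylinder $C$ not containing $\rr$, the limit
\[ \mu(C):=\lim_{t\downarrow0}t^{-1}\P(\Omega(t)\in C) \]
exists and is finite. This defines consistent finite measures on the compact sets $D_{F_n}$, and so a measure on $\Part_L$ satisfying \eqref{eq:char} and \eqref{eq:rates}. It is invariant because $\Omega^g$ has the law of $\Omega$ for $g\in G$. By \eqref{eq:rates}, $\mu$ and the law of $\Pi$ determine each other.

Conversely, given $\mu$, take a Poisson point process with intensity $\dd t\otimes\mu$. The times of the atoms $(t,\omega)$ with $\omega\in D_{F_n}$ form a discrete set. At each of them, let a process on $\Part_{[n]}$ move from its current state $\alpha$ to $\omega^{\iota_\alpha}$. By the properties of $\iota$, these chains are consistent in $n$, and they define a c\`adl\`ag Markov process $\Pi$ on $\Part_\N$. Formula \eqref{eq:rates} holds for $\sigma=\iota_\alpha$, hence for all admissible $\sigma$ by invariance and Lemma~\ref{lem:aut}(i). Finally, let $\tau:[m]\to[n]$ be an injection. For $\beta'\ne\alpha^\tau$, the total rate from $\alpha$ to $\{\beta:\beta^\tau=\beta'\}$ is $\mu(\pi^{\iota_\alpha\circ\tau}=\beta')=q_m(\alpha^\tau,\beta')$. So $(\Pi_{|[n]})^\tau$ is a Markov chain with rates $q_m$, which gives strong exchangeability.
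\end{proof}

\section{Binary mergers and paintbox events}\label{sec:main}

\subsection{Some examples}

\paragraph{Binary mergers.}
Two distinct classes $B,B'$ of level $b\in I$ are \textbf{siblings} if they lie in the same class of level $a$ for every $a<b$. Merging them at level $b$, and changing nothing else, turns $\rr$ into a nested partition $\rr_{B,B'}$. Set
\[ \mathfrak k_b:=\sum_{\{B,B'\}\text{ siblings of level }b}\delta_{\rr_{B,B'}}. \]
This is a characteristic measure, since $\mathfrak k_b(D_e)\le1$.

\paragraph{Paintbox events.}
Fix an ideal $U$, and let $I_U:=\{b\in I:U\not\subset\dn b\}$. For a point $x$ in a cell of type $U$, these are the levels at which the class of $x$ extends outside the cell.

\begin{definition}
A \textbf{colour} of type $U$ is a family $c=(c_b)_{b\in I}$ of \textbf{letters}. Each letter $c_b$ is either the symbol $\star$, in which case we set $V_b:=\dn b$, or a pair $(V_b,n_b)$ formed by an ideal $V_b\supset U$ and an integer $n_b\in\N$. We call $V_b$ the \textbf{range} of the letter, and we require that
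\begin{itemize}
\item if $c_b=\star$, then $b\in I_U$ and $c_a=\star$ for all $a\le b$;
\item $V_a\subset V_b$ whenever $a\le b$.
\end{itemize}
Let $\Col_U$ be the countable set of colours. A \textbf{paintbox} of type $U$ is a Borel function $f$ with values in $\Col_U$, of one variable in $[0,1]$ for each ideal $V\supsetneq U$.
\end{definition}

Let $Q$ be a cell of type $U$, and attach independent uniform variables $X_{Q'}$ to the cells $Q'\subsetneq Q$. Give each $x\in Q$ the colour
\[ c(x):=f\big((X_{[x]_V})_{V\supsetneq U}\big), \]
and set $c_b(x):=\star$ for all $b$ if $x\notin Q$. Define a random $\pi\in\Part_L$ by
\begin{equation}\label{eq:rule}
x\sim_b y\iff c_a(x)=c_a(y)\text{ for all }a\le b,\ \text{ and }\ V_b(x)\subset x\wedge y.
\end{equation}
In words, $\star$ means that $x$ stays in its former block, like the distinguished block in \cite{Fou,Duc}. The letter $(V,n)$ sends $x$ to a new block with number $n$, the numbering being private to the cell $[x]_V$. Letters of range $J$ produce dust. Every modified pair meets $Q$.

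Let $\rho_f^Q$ be the law of $\pi$. For $g\in G$, the law of $\pi^g$ is $\rho_f^{g^{-1}Q}$, and $G$ is transitive on the cells of type $U$. We identify $f$ and $f'$ when $\rho^Q_f=\rho^Q_{f'}$. The quotient is denoted by $\Paint_U$, and carries the $\sigma$-field generated by the maps $p\mapsto\rho_p^Q(A)$, with $A$ Borel. For $p\in\Paint_U$, the measure
\[ \rho_p:=\sum_{Q\text{ of type }U}\rho_p^Q \]
is $G$-invariant.

\paragraph{Erosion.}
Let $W\subsetneq I_U$ be an ideal. The constant paintbox with $c_b=\star$ for $b\in W$, and $c_b=(U\cup\dn b,1)$ otherwise, leaves the inside of $Q$ intact and detaches $Q$ from its complement at the levels outside $W$. Erosion is therefore a particular paintbox event, and erosion coefficients will appear as atoms of measures on $\Paint_U$.

\paragraph{The size of an event.}
Let $x\in Q$. For $b\in I$ and an ideal $W$ with $U\subset W\subset I$, put
\[ h_{W,b}(p):=\E\Big[\sum_w\P\big(c(x)_{|\dn b}=w\ \big|\ X_{[x]_V},\ U\subsetneq V\subset W\big)^2\Big], \]
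where the sum is over the families $w=(w_a)_{a\le b}$ such that the range of $w_b$ is contained in $W$. By \eqref{eq:rule}, this is the probability that $x\sim_b y$ when $x\wedge y=W$. Define
\begin{equation}\label{eq:psi}
\psi(p):=\sum_{b\in I_U}\P(c_b(x)\ne\star)+\sum_{U\subset W\subset I}\ \sum_{b\in I}\big|h_{W,b}(p)-\mathbf 1_{\{b\in W\}}\big|.
\end{equation}
Each term is the probability that a fixed pair is modified at a fixed level. The first sum accounts for the pairs with one point in $Q$, and the second for those with two. So $\psi$ depends only on $p$, and there is a finite set $\mathcal E$ of pairs, independent of $p$, such that
\begin{equation}\label{eq:compare}
\sup_e\rho_p^Q(D_e)\le\psi(p)\le|I|\sum_{e\in\mathcal E}\rho_p^Q(D_e).
\end{equation}
In particular, $\psi(p)=0$ exactly when $\rho_p^Q=\delta_\rr$.

\subsection{Characterization of strongly exchangeable processes}

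\begin{theorem}\label{thm:main}
Let $\Pi$ be a strongly exchangeable process on $\Part_\N$. There are unique
\begin{itemize}
\item coefficients $\kappa_b\ge0$, for $b\in I$,
\item measures $\nu_U$ on $\Paint_U$, for the ideals $U$ of $J$, satisfying
\begin{equation}\label{eq:int}
\nu_U(\psi=0)=0\qquad\text{and}\qquad\int_{\Paint_U}\psi(p)\,\nu_U(\dd p)<\infty,
\end{equation}
\end{itemize}
such that the characteristic measure of $\Pi$ is
\begin{equation}\label{eq:main}
\mu=\sum_{b\in I}\kappa_b\,\mathfrak k_b+\sum_U\int_{\Paint_U}\rho_p\ \nu_U(\dd p).
\end{equation}
Conversely, any such coefficients and measures define a strongly exchangeable process.
\end{theorem}

The proof occupies the remainder of this section. We fix a characteristic measure $\mu$.

\subsection{The support of a jump}

For $\pi\ne\rr$, the \textbf{support} of $\pi$ is the closed set formed by the classes that meet every modified pair:
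\[ S(\pi):=\bigcap_{e\text{ modified}}\B(e). \]
We have $S(\pi^g)=g^{-1}S(\pi)$ for $g\in G$. Let $\mu_S$ be the restriction of $\mu$ to $\{S(\pi)=S\}$. It is $G_S$-invariant, and $\mu=\sum_S\mu_S$, the sum being over the countably many closed sets.

\begin{lemma}\label{lem:escape}
For $\mu$-a.e.\ $\pi$ and every finite $E\subset L$, there is a modified pair $e$ such that $\B(e)\cap\B(E)\subset S(\pi)$.
\end{lemma}

\begin{proof}
Equip the sets of classes with the topology of pointwise convergence of indicator functions, and let $\K(\pi)$ be the closure of $\{\B(e):e\text{ modified}\}$. It is enough to show that $S(\pi)\in\K(\pi)$ a.e. The members of $\K(\pi)$ contain $S(\pi)$ and have at most $2|J|$ elements, so they belong to a fixed countable family.

Fix a pair $e$, a finite set $K$ of classes, and $g$ dispersing outside $\B(e)$. Since $g$ fixes both points of $e$, the map $\pi\mapsto\pi^g$ preserves the finite measure $\mu(\,\cdot\cap D_e)$. Apply the Poincar\'e recurrence theorem to the Borel event $\{K\in\K(\pi)\}$. For a.e.\ $\pi\in D_e$ in this event, there are infinitely many $n$ such that $K\in\K(\pi^{g^n})$, that is, $g^nK\in\K(\pi)$. But $g^nK\to K\cap\B(e)$, so $K\cap\B(e)\in\K(\pi)$.

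There are countably many choices of $(e,K)$. So for a.e.\ $\pi$, the family $\K(\pi)$ is stable under intersection with $\B(e)$, for every modified $e$. A member of $\K(\pi)$ of minimal cardinality is then contained in all these $\B(e)$, and therefore equals $S(\pi)$.
\end{proof}

\begin{prop}\label{prop:finite}
Each $\mu_S$ is a countable sum of finite $G_S$-invariant measures.
\end{prop}

\begin{proof}
For finite $E,F\subset L$, write $E\perp F$ if $\B(E)\cap\B(F)\subset S$. By Lemma~\ref{lem:aut}(ii), there is always some $g\in G_S$ with $E\perp gF$. For a cylinder $C$ based on $E$, and such a $g$, set
\[ \lambda_F(C):=\mu_S(C\cap D_{gF}). \]
We check that this does not depend on $g$. Suppose that $E\perp F'$ and $E\perp g'F'$, with $g'\in G_S$, and let $x\in E$, $y\in F'$. A class containing $x$ and $y$, or $x$ and $g'y$, belongs to $S$ and is preserved by $g'$. Hence $x\wedge y=x\wedge g'y$, and in particular $g'$ fixes $E\cap F'$ pointwise. By Lemma~\ref{lem:aut}(i), some element of $G_S$ agrees with the identity on $E$ and with $g'$ on $F'$. Thus $\mu_S(C\cap D_{F'})=\mu_S(C\cap D_{g'F'})$, as required.

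One $g$ can serve for finitely many bases at once. So $\lambda_F(C)$ does not depend on the base $E$ and is additive in $C$, and $\lambda_F$ extends to a measure of mass $\mu_S(D_F)<\infty$. This measure is $G_S$-invariant, because $\mu_S$ and the relation $\perp$ are. It also increases with $F$. Let $\lambda$ be the increasing limit of the measures $\lambda_{F_n}$, where $F_n=[n]^J$.

For a cylinder $C$ based on $E$ we have $\lambda(C)\le\mu_S(C)$, and $\lambda(C)\ge\mu_S(C\cap D_F)$ for every $F\perp E$. The sets $F\perp E$ are stable under finite unions, and by Lemma~\ref{lem:escape} the corresponding events $D_F$ cover $\mu_S$-almost all of $\Part_L$. Hence $\lambda(C)=\mu_S(C)$. The two measures then agree on each $D_{F_n}$, where they are finite, and so on $\Part_L\setminus\{\rr\}$. The restrictions to this invariant set of $\lambda_{F_1}$ and of the differences $\lambda_{F_{n+1}}-\lambda_{F_n}$ give the decomposition.
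\end{proof}

Transitivity of the relations $\sim_b$ leaves only two kinds of support.

\begin{prop}\label{prop:support}
Let $S$ be closed, and let $\lambda$ be a $G_S$-invariant probability measure carried by $\{\pi\ne\rr,\ S(\pi)=S\}$. Then one of the following holds.
\begin{enumerate}[(A)]
\item $\lambda$ is the Dirac mass at a binary merger $\rr_{B,B'}$.
\item $S=S_Q$ for a cell $Q$. Almost surely, every modified pair meets $Q$, and $x\sim_b y$ with $x\notin Q$ implies $b\in x\wedge y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q$ be the intersection of the members of $S$, with $Q=L$ if $S$ is empty. If $Q$ contains a point $x$, then $S=\{[x]_a:a\in U\}$ for some ideal $U$, so $Q$ is a cell and $S=S_Q$. A point outside $Q$ misses some member of $S$. By the definition of the support, this gives:
\begin{quote}
$(*)$ If $x\notin Q$, and every member of $S$ containing $z$ contains $x$, then $\{x,z\}$ is not modified.
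\end{quote}
Call $z\in[x]_b$ \emph{generic} if every member of $S$ containing $z$ contains $[x]_b$. Such points exist: take all the coordinates outside $\dn b$ large. Below, $b$ denotes a level in $I$.

\emph{Step 1. If $x,y\notin Q$ and $[x]_b=[y]_b$, then $x\sim_b y$ a.s.} Indeed, for a generic $z$ in this class, $(*)$ gives $x\sim_b z\sim_b y$.

\emph{Step 2. If $x\notin Q$, $[x]_b\notin S$ and $y\notin[x]_b$, then $x\not\sim_b y$ a.s.} Let $g$ disperse outside $S\cup\B(\{y\})$. The points $x_n:=g^nx$ lie in distinct classes of level $b$, and in the same members of $S$ as $x$. By $(*)$ we have $x_n\not\sim_b x_m$ for $n\ne m$. The events $\{x_n\sim_b y\}$ are thus a.s.\ disjoint. Since $g$ fixes $y$ they have the same probability, which must be zero.

\emph{Step 3.} Suppose that there are $x,y\notin Q$ and $b$ such that $[x]_b\ne[y]_b$ and $\lambda(x\sim_b y)>0$. By Step~2 and symmetry, $B:=[x]_b$ and $B':=[y]_b$ are in $S$. Take generic points $x'\in B$ and $y'\in B'$. On the event $\{x\sim_b y\}$, $(*)$ gives $x'\sim_b y'$, so $\{x',y'\}$ is modified. Every member of $S$ therefore contains $x'$ or $y'$, hence $B$ or $B'$. So $B$ and $B'$ are exactly the minimal members of $S$.

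In particular $b$ and $\{B,B'\}$ are determined by $S$, and $Q$ is empty. As $x\sim_b y$ implies $x\sim_a y$ for $a<b$, the uniqueness of $b$ forces $[x]_a=[y]_a$. Thus $B$ and $B'$ are siblings. By Step~1 no block of $\rr$ is split, and we have just seen that the only possible merger is that of $B$ and $B'$ at level $b$. Since $\pi\ne\rr$, case (A) holds.

\emph{Step 4.} If there are no such $x,y,b$, then by Step~1 every modified pair meets $Q$. As $\pi\neq\rr$, the set $Q$ is non-empty, so it is a cell. If $x\notin Q$, $y\in Q$ and $b\notin x\wedge y$, then $[x]_b$ misses $y$ and is not in $S$, so $x\not\sim_b y$ by Step~2. This is case (B).
\end{proof}

\subsection{A paintbox representation}

\begin{prop}\label{prop:paintbox}
In case (B), with $Q$ of type $U$, there is a probability measure $\nu$ on $\Paint_U$ such that $\lambda=\int\rho_p^Q\,\nu(\dd p)$.
\end{prop}

\begin{proof}
Let $\pi$ have law $\lambda$, and give the blocks of all levels independent uniform labels in $[0,1]$. Let $Z_x^b$ be the label of the block of $\pi_b$ containing $x$ if this block is contained in $Q$, and let $Z_x^b:=\star$ otherwise. By (B), if $x\in Q$ and $Z_x^b=\star$, then $x$ is equivalent at level $b$ to a point of $[x]_b\setminus Q$. In that case $b\in I_U$, and $Z_x^a=\star$ for $a\le b$. Since $\pi$ agrees with $\rr$ outside $Q$, we get, a.s.\ for all $x,y\in L$,
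\begin{equation}\label{eq:Z}
x\sim_b y\iff Z_x^b=Z_y^b\ne\star,\quad\text{or}\quad Z_x^b=Z_y^b=\star\text{ and }b\in x\wedge y.
\end{equation}

Identify $Q$ with $\N^{J\setminus U}$. The ideals of $J\setminus U$ are the sets $V\setminus U$, for ideals $V\supset U$. By Lemma~\ref{lem:aut}(i), a bijection of $Q$ as in Theorem~\ref{thm:dag} agrees on any finite set with an element of $G_Q$. That theorem therefore applies to the array $((Z_x^b)_{b\in I})_{x\in Q}$. As $\pi$ is a function of this array, we may assume that
\[ (Z_x^b)_{b\in I}=\Phi\big((X_{[x]_V})_{V\supset U}\big),\qquad x\in Q, \]
with independent uniform variables indexed by the cells contained in $Q$, now including $Q$ itself. It remains to replace labels by letters.

Fix $b$ and drop it from the notation $Z^b_x$. For $x\in Q$ and $V\supset U$, let $\mathcal F_{x,V}$ be the $\sigma$-field generated by the $X_{[x]_W}$ with $U\subset W\subset V$. Integrating out the other variables gives a conditional law of $Z_x$ given $\mathcal F_{x,V}$. Let $A_{x,V}$ be the set of its atoms in $[0,1]$, listed by decreasing mass, ties being broken by position. This list is a measurable function of $(X_{[x]_W})_{U\subset W\subset V}$, and the function is the same for all $x$. In particular $A_{x,V}=A_{y,V}$, as lists, if $V\subset x\wedge y$. Also, $Z_x\in A_{x,J}$ unless $Z_x=\star$.

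We claim that for $x,y\in Q$, ideals $V,V'\supset U$, and $W:=V\cap V'\cap(x\wedge y)$, almost surely
\begin{equation}\label{eq:atoms}
Z_x\in A_{x,V}\cap A_{y,V'}\ \Longrightarrow\ Z_x\in A_{x,W}.
\end{equation}
Indeed, the variables shared by $\mathcal F_{x,V}$ and $\mathcal F_{y,V'}$ are those generating $\mathcal F_{x,W}$, so the two lists are conditionally independent given $\mathcal F_{x,W}$. Two independent variables can a.s.\ coincide only at an atom of their laws. Apply this conditionally to each entry of the first list and each entry of the second. We find that $A_{x,V}\cap A_{y,V'}$ is a.s.\ contained in a countable set $N$ enumerated by $\mathcal F_{x,W}$-measurable variables. The conditional law of $Z_x$ given $\mathcal F_{x,W}$ gives no mass to the countable set $N\setminus A_{x,W}$, which proves \eqref{eq:atoms}.

Taking $y=x$ in \eqref{eq:atoms}, we see that on $\{Z_x\ne\star\}$ there is a.s.\ a smallest ideal $\tilde V_b(x)\supset U$ such that $Z_x\in A_{x,\tilde V_b(x)}$. Let $\tilde c_b(x)$ be the pair formed by this ideal and the rank of $Z_x$ in this list. If $Z_x=\star$, in particular if $x\notin Q$, set $\tilde c_b(x):=\star$ and $\tilde V_b(x):=\dn b$. Then a.s.
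\begin{equation}\label{eq:tilde}
x\sim_b y\iff\tilde c_b(x)=\tilde c_b(y)\ \text{ and }\ \tilde V_b(x)\subset x\wedge y.
\end{equation}
If $Z_x$ or $Z_y$ is $\star$, this is \eqref{eq:Z}. Otherwise, the right-hand side says that $Z_x$ and $Z_y$ have the same rank in the same list, so they are equal. Conversely, suppose that $Z_x=Z_y\neq\star$. By \eqref{eq:atoms} with $V=V'=J$, both $\tilde V_b(x)$ and $\tilde V_b(y)$ are contained in $x\wedge y$. The lists of $x$ and $y$ agree for all ideals contained in $x\wedge y$, so $\tilde c_b(x)=\tilde c_b(y)$. This proves \eqref{eq:tilde}.

To make the ranges monotone, keep the stars, and replace any other $\tilde c_b(x)$ by
\[ c_b(x):=\Big(\bigcup_{a\le b}\tilde V_a(x),\ n_b(x)\Big), \]
where $n_b(x)$ is the image of $\tilde c_b(x)$ under a fixed injection into $\N$. Then $c(x)\in\Col_U$ a.s.\ for $x\in Q$. The right-hand side of \eqref{eq:rule} now says that the right-hand side of \eqref{eq:tilde} holds at every level $a\le b$. Since $\pi$ is nested, this is equivalent to $x\sim_b y$.

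Finally, $c(x)=f_{X_Q}((X_{[x]_V})_{V\supsetneq U})$ for a jointly measurable family of functions $(f_t)_{t\in[0,1]}$ that does not depend on $x$. After a change on a null set, each $f_t$ is a paintbox. By Fubini's theorem, $\lambda=\int_0^1\rho_{f_t}^Q\,\dd t$.
\end{proof}

For uniqueness, we show that a paintbox event reveals both its cell and its paintbox.

\begin{lemma}\label{lem:lln}
Let $Q$ be a cell of type $U$, let $g$ disperse outside $S_Q$, and let $p\in\Paint_U$. Then $\rho_p^Q$-a.s.,
\begin{equation}\label{eq:lln}
\frac1N\sum_{n=1}^N\delta_{\pi^{g^n}}\longrightarrow\rho_p^Q\qquad\text{weakly}.
\end{equation}
If $\psi(p)>0$, then $\rho_p^Q$-a.s.\ $\pi\ne\rr$ and $S(\pi)=S_Q$.
\end{lemma}

\begin{proof}
Let $C$ be a cylinder based on $E$. The events $\{\pi^{g^n}\in C\}$ all have probability $\rho_p^Q(C)$. The $n$-th depends only on the variables $X_{Q'}$ such that $Q'\subsetneq Q$ meets $g^nE$. Each such $Q'$ lies in a class outside $S_Q$, so these families of variables are disjoint for indices far enough apart. The strong law of large numbers, applied along arithmetic progressions and to the countably many cylinders, gives \eqref{eq:lln}.

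If $\psi(p)>0$, choose $e$ with $\rho_p^Q(D_e)>0$. By \eqref{eq:lln}, infinitely many of the pairs $g^ne$ are modified. A class outside $S_Q$ meets only finitely many of them, so $S(\pi)\subset S_Q$. The reverse inclusion holds because all modified pairs meet $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} By Propositions~\ref{prop:finite} and~\ref{prop:support}, $\mu$ is carried by the binary mergers and the events $\{S(\pi)=S_Q\}$. These possibilities are mutually exclusive, since the support of $\rr_{B,B'}$ contains the disjoint classes $B$ and $B'$.

For siblings $B,B'$ of level $b$, one can choose $x\in B$ and $y\in B'$ with $x\wedge y=\dn b\setminus\{b\}$. So $G$ is transitive on such pairs of siblings, by Lemma~\ref{lem:aut}(i). The corresponding mergers thus have a common mass $\kappa_b$, which is finite by \eqref{eq:char}.

Fix a cell $Q$ of type $U$. Applying Proposition~\ref{prop:paintbox} to the normalized finite pieces of $\mu_{S_Q}$ and summing, we get a measure $\nu_U$ such that
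\begin{equation}\label{eq:muQ}
\mu_{S_Q}=\int\rho_p^Q\ \nu_U(\dd p).
\end{equation}
By $G$-invariance, this holds with the same $\nu_U$ for all cells of type $U$, and \eqref{eq:main} follows. Condition \eqref{eq:int} follows from \eqref{eq:char} and \eqref{eq:compare}.

\emph{Uniqueness.} Consider any representation \eqref{eq:main} satisfying \eqref{eq:int}. By Lemma~\ref{lem:lln}, $\kappa_b$ is the $\mu$-mass of a merger of level $b$, and \eqref{eq:muQ} holds. The image of $\nu_U$ under $p\mapsto\rho_p^Q$ is then the image of $\mu_{S_Q}$ under the map sending $\pi$ to the limit in \eqref{eq:lln}. This determines $\nu_U$, by the definition of the $\sigma$-field of $\Paint_U$.

\emph{Converse.} Under \eqref{eq:int}, the measure \eqref{eq:main} is $G$-invariant, and gives no mass to $\rr$ by Lemma~\ref{lem:lln}. A pair $e$ meets at most two cells of each type, so
\[ \mu(D_e)\le\sum_b\kappa_b+2\sum_U\int\psi\,\dd\nu_U<\infty. \]
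Proposition~\ref{prop:char} provides the process.
\end{proof}

\section{Chains of partitions, towers of measures}\label{sec:chains}

In this section $I=[d]$ and $\top=d+1$. We write $k$ for the ideal $[k]$, $0\le k\le d+1$. The cells form a tree, the \textbf{children} of a cell of type $j$ being the cells of type $j+1$ it contains. A colour of type $k$ is a word of length $d$. It begins with at most $\max(k-1,0)$ stars, and continues with letters $(j,n)$ whose ranges $j\in\{k,\dots,d+1\}$ are nondecreasing.

Fix $k$. Let $\Theta_{d+1}:=\Col_k$, and for $k\le j\le d$ let $\Theta_j$ be the space of probability measures on $\Theta_{j+1}$. A \textbf{tower} $\theta\in\Theta_j$ colours a cell of type $j$ as follows: the children independently draw elements of $\Theta_{j+1}$ with law $\theta$, and the procedure is repeated until each point has a colour. Taking the law of a paintbox with respect to its variables one at a time, starting from the last, turns it into an element of $\Theta_k$ that gives the same colouring in distribution. Every tower arises in this way, since each draw can be performed with a uniform variable. Thus $\Paint_k$ is a quotient of $\Theta_k$. We show that the only redundancy lies in the numbering of new blocks.

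A \textbf{$j$-renaming} is a map $\gamma:\Col_k\to\Col_k$ that replaces each letter $(j,n)$ by $(j,\gamma_w(n))$ and keeps all other letters. Here $w$ is the part of the original word preceding the letter, and the $\gamma_w$ are injections of $\N$ into itself. Renamings act on towers by iterated push-forward. Define a relation $\equiv$ on $\Theta_j$ by downward induction.
\begin{itemize}
\item Two colours are related if they differ only in the numbers of their letters of range $d+1$.
\item For $j\le d$, $\theta\equiv\theta'$ if there are $j$-renamings $\gamma,\gamma'$ and a coupling $(\eta,\eta')$ of $\gamma\theta$ and $\gamma'\theta'$ such that $\eta\equiv\eta'$ a.s.
\end{itemize}

\begin{prop}\label{prop:towers}
Two towers $\theta,\theta'\in\Theta_k$ define the same element of $\Paint_k$ if and only if $\theta\equiv\theta'$.
\end{prop}

\begin{proof}
Let $c^{<j}$ be the prefix of a colour $c$ made of its stars and its letters of range less than $j$. Colour a cell of type $j$ with $\theta\in\Theta_j$. Let $Y$ consist of the nested partition of this cell given by \eqref{eq:rule}, together with the words $c^{<j}(x)$, and let $R_j(\theta)$ be the law of $Y$. For $j=k$, the object $Y$ carries the same information as the nested partition of $L$. It is thus enough to prove, by downward induction on $j$, that $R_j(\theta)=R_j(\theta')$ if and only if $\theta\equiv\theta'$. For $j=d+1$ this is the definition.

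Let $j\le d$. The objects $Y_1,Y_2,\dots$ attached to the children of the cell are i.i.d.\ with law $M(\theta):=\int R_{j+1}(\eta)\,\theta(\dd\eta)$. By the argument giving \eqref{eq:lln}, the law $R_{j+1}(\eta)$ can a.s.\ be read from one of its samples. So $M(\theta)$ determines the image of $\theta$ under $R_{j+1}$. By the induction hypothesis, $M(\theta)=M(\theta')$ if and only if $\theta$ and $\theta'$ have a coupling carried by $\equiv$. It remains to show that
\[ R_j(\theta)=R_j(\theta')\iff M(\gamma\theta)=M(\gamma'\theta')\text{ for some $j$-renamings }\gamma,\gamma'. \]
Points in different children are equivalent at level $b$ exactly when their words $c^{<j+1}$ share a prefix of length $b$. Hence $Y$ is a function of $(Y_i)$. Moreover $j$-renamings do not affect $Y$. This proves the implication from right to left.

Now suppose that $R_j(\theta)=R_j(\theta')$, and couple the two colourings $c,c'$ so that $Y=Y'$. Almost surely, for both colourings, every prefix of a word $c^{<j+1}(x)$ that occurs at all occurs in infinitely many children. Also, on each finite set of points, the empirical laws of $(Y_i)$ and $(Y_i')$ converge a.s.\ to those given by $M(\theta)$ and $M(\theta')$. The convergence holds in total variation, the state spaces being countable. Fix one outcome with all these properties.

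The word $c^{<j+1}(x)$ has length at least $b$ exactly when the block of $x$ at level $b$ meets several children. In that case, the block consists of the points whose colour has the same prefix of length $b$. The same holds for $c'$. So the words $c^{<j+1}(x)$ and $c'^{<j+1}(x)$ have equal length, and sending each prefix of the first to the corresponding prefix of the second defines an injection $\varphi$, independent of $x$. Since $c^{<j}=c'^{<j}$, it changes only the numbers in letters of range $j$.

Set $\gamma'_w(n):=2n$. Set $\gamma_w(n):=2n'$ if the prefix $w(j,n)$ occurs in $c$ and its image under $\varphi$ ends with $(j,n')$, and $\gamma_w(n):=2n-1$ otherwise. These are $j$-renamings, and $\gamma Y_i=\gamma'Y_i'$ for all $i$. Passing to the limit in the empirical laws gives $M(\gamma\theta)=M(\gamma'\theta')$.
\end{proof}

\section{Application to fragmentations and coalescents}\label{sec:appl}

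\subsection{Monotonicity and branching}

Call $\Pi$ a \textbf{fragmentation} if its paths are a.s.\ nonincreasing from every initial state, and a \textbf{coalescent} if they are nondecreasing. Say that $\Pi$ is \textbf{branching at level} $b$ if, a.s.\ from every initial state, at each time $t$ at most one block $B$ of $\Pi_b(t-)$ satisfies $\Pi(t)_{|B}\ne\Pi(t-)_{|B}$. For fragmentations with $I=[2]$, branching at levels $1$ and $2$ gives the outer and inner branching properties of \cite{Duc}.

\begin{prop}\label{prop:mono}
Let $\Pi$ have parameters $(\kappa_b)$ and $(\nu_U)$.
\begin{enumerate}[(i)]
\item $\Pi$ is a fragmentation if and only if all the $\kappa_b$ vanish and, for each $U$ and $\nu_U$-a.e.\ paintbox, $b\in V_b(x)$ a.s.\ for all $b$.
\item $\Pi$ is a coalescent if and only if, for each $U$ and $\nu_U$-a.e.\ paintbox, the following holds a.s. For $b\in I_U$, $c_b(x)=\star$. For $b\notin I_U$, the letter $c_b(x)$ has range contained in $\dn b$ and is a function of the variables $X_{[x]_V}$ with $V\subset\dn b$.
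\item For $I=[d]$, a fragmentation is branching at level $b$ if and only if, for each $k<b$, $\nu_k$-a.e.\ paintbox a.s.\ modifies no pair contained in a class of level $b$.
\end{enumerate}
\end{prop}

\begin{proof}
A violation of any of these properties is witnessed by a jump of a finite restriction. By \eqref{eq:rates}, each property therefore holds if and only if it holds for the transition from $\rr$ to $\pi$, for $\mu$-a.e.\ $\pi$.

(i) Under $\rho_p^Q$, we have $\pi\preceq\rr$ a.s.\ if and only if $h_{W,b}=0$ whenever $b\notin W$. Now $h_{W,b}>0$ exactly when $\P(V_b(x)\subset W)>0$, and a range not containing $b$ is itself an admissible value of $W$.

(ii) Similarly, $\pi\succeq\rr$ a.s.\ if and only if $c_b(x)=\star$ for $b\in I_U$ and $h_{W,b}=1$ whenever $b\in W$. For $b\notin I_U$, the choice $W=\dn b$ gives the stated condition. The converse follows from \eqref{eq:rule}.

(iii) A cell of type $k\ge b$ lies in one class of level $b$, and no other class of that level contains a modified pair. If $k<b$ and a pair $e$ in a class of level $b$ is modified with positive probability, then infinitely many pairs $g^ne$ are modified, by \eqref{eq:lln}. They lie in distinct classes of level $b$.
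\end{proof}

Part (ii) describes all nested $\Xi$-coalescents, the extension suggested in \cite{BDLS}. For two levels, only the types $0$ and $1$ contribute, besides the two Kingman coefficients. Type $1$ gives simultaneous mergers of genes within one species, and type $0$ gives simultaneous mergers of species and genes throughout the population.

For a fragmentation of depth $d$ that is branching at every level, parts (i) and (iii) give $\nu_0=0$, and events of type $k\in[d]$ move each child of the cell in one piece. Such an event is determined by the first $k$ letters of one point per child, and these words are i.i.d. The tower thus reduces to a single distribution on words of length $k$. For $2\le k\le d+1$ there are also $k-1$ erosions of type $k$, and for $k=d+1$ these are the only non-trivial paintboxes. Setting them apart leaves $d(d+1)/2$ erosion coefficients and $d$ dislocation measures.

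\subsection{All nested fragmentations with two levels}

Let $I=[2]$, level $1$ being that of species and level $2$ that of genes. By Theorem~\ref{thm:main} and Proposition~\ref{prop:mono}(i), a fragmentation is given by four measures, which we now spell out.

\paragraph{Type 3: an individual.}
The non-trivial colours are $\star\,(3,\cdot)$ and $(3,\cdot)(3,\cdot)$. Their masses under $\nu_3$ are the coefficients $c_{\mathrm{in},1}$ and $c_{\mathrm{in},2}$ of \cite{Duc}.

\paragraph{Type 2: a gene block.}
A paintbox is a distribution on colours. Let $\bar u$ and $\bar s_i$ be the masses of the first letters $\star$ and $(2,i)$. Let $u_l$ and $s_{i,l}$ be those of the words $\star\,(2,l)$ and $(2,i)(2,l)$. After ranking, this is a bivariate mass partition in the sense of \cite{Duc}, and
\[ \psi=(1-\bar u)+\Big(1-\bar u^2-\sum_i\bar s_i^2\Big)+\Big(1-\sum_lu_l^2-\sum_{i,l}s_{i,l}^2\Big). \]
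Each term is at most $1-u_1^2$, and the last is at least $\bar u-u_1$. Hence $1-u_1\le\psi\le6(1-u_1)$. So $\nu_2$ is the measure $\nu_{\mathrm{in}}$ of \cite{Duc}, together with an atom of mass $c_{\mathrm{out}}$ at $s_{1,1}=1$.

\paragraph{Type 1: a species.}
A paintbox is the \emph{law} of a random array $(\bar u_m,u_{m,l},\bar s_i,s_{i,l})$, of which each gene block of the species draws an independent copy. The block sends a proportion $\bar u_m$ of its mass to the $m$-th daughter species, which is shared with the other gene blocks, and forms there new gene blocks of masses $u_{m,l}$. It also founds species of its own, of masses $\bar s_i$, divided into gene blocks of masses $s_{i,l}$. Any remaining mass is dust. Number these so that $\E\bar u_1=\max_m\E\bar u_m$ and $u_{1,1}=\max_lu_{1,l}$. Then
\[ \psi=\Big(1-\sum_m(\E\bar u_m)^2\Big)+\E\Big[1-\sum_m\bar u_m^2-\sum_i\bar s_i^2\Big]+\E\Big[1-\sum_{m,l}u_{m,l}^2-\sum_{i,l}s_{i,l}^2\Big]. \]
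Each term is at most $1-(\E u_{1,1})^2$. The first is at least $1-\E\bar u_1$, and the last is at least $\E\bar u_1-\E u_{1,1}$. The integrability condition is therefore
\[ \int\big(1-\E_p[u_{1,1}]\big)\,\nu_1(\dd p)<\infty. \]

\paragraph{Type 0: the population.}
No letter has range $0$, so a paintbox is a probability measure on the paintboxes of type $1$ just described. All species draw from it independently and fragment at the same instant. Its size $\psi$ is the mean size of the paintbox drawn.

By Proposition~\ref{prop:mono}(iii), outer branching is equivalent to $\nu_0=0$. Inner branching then holds exactly when, in events of type $1$, one of the masses $u_{m,l}$, $s_{i,l}$ is a.s.\ equal to $1$. Such a paintbox is determined by the mass partition $(\E\bar u_m)_{m\ge1}$, and $\nu_1$ becomes the measure $\nu_{\mathrm{out}}$. This recovers the main theorem of \cite{Duc}.

\subsection{A single partition}

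For $I=[1]$, Theorem~\ref{thm:main} describes every strongly exchangeable process on the partitions of $\N$ by four parameters. Three are classical: a Kingman coefficient, an erosion coefficient, and a dislocation measure $\nu_1$ on mass partitions that integrates $1-\sum_ns_n^2$.

The fourth is a measure $\nu_0$ on laws of random pairs $(\mathbf a,\mathbf s)$ of nonnegative sequences with total sum at most $1$. In an event, each block draws its own pair. It contributes a proportion $a_n$ of its mass to the $n$-th common new block, forms private fragments of proportions $s_n$, and turns the rest into dust. The integrability condition is
\[ \int\Big(\sum_n(\E_p\,a_n)^2+\E_p\Big[1-\sum_na_n^2-\sum_ns_n^2\Big]\Big)\,\nu_0(\dd p)<\infty. \]
The fragmentation-coalescence processes of \cite{JBer} are those in which one entry of $(\mathbf a,\mathbf s)$ is a.s.\ equal to $1$. The condition then reduces to the one known for $\Xi$-coalescents \cite{Sch}.

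\end{document}
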